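\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\X}{\pmb{X}}
\newcommand{\Y}{\pmb{Y}}
\newcommand{\Z}{\pmb{Z}}
\newcommand{\HH}{\pmb{H}}
\newcommand{\vv}{\pmb{v}}
\newcommand{\pp}{\pmb{\xi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Low-Rank Toeplitz Matrix Restoration:\\ A Union Bound and an Averaging Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
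\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Huang and Li: outside an event of exponentially small probability, $O(r\log^2 n)$ rank-one subgaussian measurements allow nuclear norm minimization to recover stably every $n\times n$ symmetric Toeplitz matrix of rank at most $r$. We apply Bernstein's inequality to an explicit finite set of matrices and pass to all Toeplitz matrices by Jensen's inequality. Neither the small ball method nor the spectral norm of a random matrix is needed. With a different finite set, the same proof requires only $O(r\log(en/r))$ measurements.
\end{abstract}

\section{Introduction}

The covariance matrix of a stationary process is Toeplitz, and it has low rank when the spectrum of the process consists of a few frequencies. Chen, Chi and Goldsmith \cite{chen} proposed to recover such a matrix $\X_0\in\R^{n\times n}$ from the quadratic samples
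\begin{equation*}
b_k=\pp_k^{\T}\X_0\pp_k+e_k,\quad k=1,\ldots,m,
\end{equation*}
which we abbreviate as $\pmb{b}=\mA(\X_0)+\pmb{e}$.

We work in the setting of Huang and Li \cite{huang}. All entries of the vectors $\pp_1,\ldots,\pp_m\in\R^n$ are independent copies of a random variable $\xi$ such that
\begin{equation}\label{mom}
\E\xi=0,\quad \E\xi^2=1\quad\text{and}\quad\norm{\xi}_{\psi_2}\le K,
\end{equation}
where $\norm{X}_{\psi_a}:=\inf\{t>0:\E\exp(|X|^a/t^a)\le2\}$ for $a=1,2$. No further condition is placed on $\mu:=\E\xi^4\ge1$. Throughout, $n\ge2$ and $r\ge1$, and Toeplitz matrices are real and symmetric, as in \cite[Section 2]{huang}. Given a bound $\norm{\pmb{e}}_{\ell_p}\le\eta$ on the noise, one solves
\begin{equation}\label{model}
\begin{array}{ll}
\text{minimize}&\quad\norm{\X}_*\\
\text{subject to}&\quad\norm{\mA(\X)-\pmb{b}}_{\ell_p}\le\eta,\quad \X\ \text{is Toeplitz}.
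\end{array}
\end{equation}

For the positive semidefinite version of this program, a restricted isometry argument in \cite{chen} shows that $O(r\log^{10}n)$ samples suffice when $p=2$ and $1<\mu\le3$, with a polynomially small probability of failure. Huang and Li removed the restriction on $\mu$ and made the failure probability exponentially small, as conjectured in \cite{chen}. Their result, which we reprove, is the following.

\begin{theorem}[{\cite[Theorem 1]{huang}}]\label{thm}
Assume \eqref{mom}. There are constants $c,C,L>0$, depending only on $K$, such that if $m\ge Lr\log^2n$, then the following holds with probability greater than $1-e^{-cm}$. For every Toeplitz matrix $\X_0$ of rank at most $r$, every $p\ge1$ and every noise vector with $\norm{\pmb{e}}_{\ell_p}\le\eta$, each solution $\widehat{\X}$ of \eqref{model} obeys
\begin{equation*}
\norm{\widehat{\X}-\X_0}_F\le C\frac{\eta}{m^{1/p}}.
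\end{equation*}
\end{theorem}

\begin{remark}
We use only that $\widehat{\X}$ is feasible and that $\norm{\widehat{\X}}_*\le\norm{\X_0}_*$. One may therefore add to \eqref{model} any constraint that $\X_0$ satisfies, such as positive semidefiniteness.
\end{remark}

The proof in \cite{huang} goes through Mendelson's small ball method \cite{km,tropp}, which rests on symmetrization, the contraction principle and the bounded differences inequality. Its main step is a bound on the expected spectral norm of a random Toeplitz matrix with dependent diagonals. The related $r\log^2n$ bounds for Gaussian linear measurements, from \cite{cai} to the recent paper \cite{wu}, also combine a theorem on random processes with a spectral norm estimate. We dispense with both. The only results we quote are the Hanson--Wright and Bernstein inequalities, and we apply them to one fixed matrix at a time.

The idea is as follows. A Toeplitz matrix $\Z$ of nuclear norm one is a convex combination of $4n$ signed cosine matrices. Averaging $s$ random terms of this combination gives a random matrix $\Y$ that has mean $\Z$ and takes its values in a fixed set of size at most $(4n)^s$. A union bound controls $\norm{\mA(\cdot)}_{\ell_1}$ on this set and on its differences. The error $\Y-\Z$ does not range over a finite set as $\Z$ varies. However, it is an \emph{average} of differences $\Y-\Y'$, where $\Y'$ is an independent copy of $\Y$, so by convexity the same union bound controls it. Taking $s$ of order $r\log n$ proves the theorem.

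Sampling from a convex combination is Maurey's empirical method \cite{pisier}. Rudelson and Zhou \cite{rz}, Oliveira \cite{oliveira}, and Lecu\'e and Mendelson \cite{lm} used it to extend lower bounds from sparse vectors to cones, and our averaging step is an $\ell_1$ analogue of the transfer principle in \cite{oliveira,lm}. Those two papers expand a squared $\ell_2$-norm, which here would be quartic in the sensing vectors. The independent copy replaces this expansion and lets us stay in $\ell_1$, where deviations have probability $e^{-cm}$. The cosine matrices already occur, on a slightly different frequency grid, in the proof of \cite[Theorem 3]{huang}, and our Proposition \ref{atoms} is a dual form of the circulant embedding used there.

The proof of Theorem \ref{thm} ends with Section \ref{sec:proof}. Section \ref{sec:log} is a supplement, which shows that a change of the finite set improves $r\log^2n$ to $r\log(en/r)$.

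\section{Proofs}

We write $\norm{\cdot}_*$, $\norm{\cdot}_F$ and $\norm{\cdot}_{op}$ for the nuclear, Frobenius and spectral norms. For a symmetric matrix $\Z$, let $\mT(\Z)$ be the Toeplitz matrix obtained by averaging $\Z$ along each diagonal, and put
\begin{equation*}
\tn{\Z}:=\big(\norm{\Z}_F^2+(\Tr\Z)^2\big)^{1/2},\qquad
\Phi(\Z):=\frac1m\norm{\mA(\Z)}_{\ell_1}=\frac1m\sum_{k=1}^m|\pp_k^{\T}\Z\pp_k|.
\end{equation*}
The norm $\tn{\cdot}$ comes from an inner product, and $\Phi$ is a seminorm.

\subsection{Preliminaries}

We recall two textbook inequalities, in which $c_0>0$ is an absolute constant; see \cite[Theorem 6.2.1 and Section 2.8]{vershynin}.

\begin{lemma}[Hanson--Wright]\label{hanson}
Under \eqref{mom}, for every nonzero $\Z\in\R^{n\times n}$ and $t>0$,
\begin{equation*}
\mathbb{P}\big(|\pp_1^{\T}\Z\pp_1-\Tr\Z|>t\big)\le2\exp\Big(-c_0\min\Big\{\frac{t^2}{K^4\norm{\Z}_F^2},\frac{t}{K^2\norm{\Z}_{op}}\Big\}\Big).
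\end{equation*}
\end{lemma}

\begin{lemma}[Bernstein]\label{bernstein}
If $X_1,\ldots,X_m$ are i.i.d.\ and $\norm{X_1}_{\psi_1}\le B$, then for $t>0$,
\begin{equation*}
\mathbb{P}\Big(\Big|\frac1m\sum_{k=1}^mX_k-\E X_1\Big|>t\Big)\le2\exp\Big(-c_0m\min\Big\{\frac{t^2}{B^2},\frac tB\Big\}\Big).
\end{equation*}
\end{lemma}

\subsection{Descent Cone and Pointwise Concentration}

The first proposition is standard (compare \cite[Lemma 10]{kueng} and \cite[Proposition 1]{huang}). We include a direct proof.

\begin{proposition}\label{cone}
If $\X_0$ is symmetric of rank at most $r$ and $\norm{\X_0+\Z}_*\le\norm{\X_0}_*$, then $\norm{\Z}_*\le3\sqrt r\,\norm{\Z}_F$.
\end{proposition}

\begin{proof}
Let $\pmb{P}$ be the orthogonal projection onto the range of $\X_0$, and let $\pmb{Q}=\pmb{I}-\pmb{P}$. Deleting the off-diagonal blocks of a matrix averages it with its conjugate by the orthogonal matrix $\pmb{P}-\pmb{Q}$, so it cannot increase the nuclear norm. Hence
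\begin{equation*}
\norm{\X_0+\pmb{P}\Z\pmb{P}}_*+\norm{\pmb{Q}\Z\pmb{Q}}_*\le\norm{\X_0+\Z}_*\le\norm{\X_0}_*,
\end{equation*}
and so $\norm{\pmb{Q}\Z\pmb{Q}}_*\le\norm{\pmb{P}\Z\pmb{P}}_*$. Since $\Z=\pmb{P}\Z+\pmb{Q}\Z\pmb{P}+\pmb{Q}\Z\pmb{Q}$, we get
$\norm{\Z}_*\le\norm{\pmb{P}\Z}_*+\norm{\pmb{Q}\Z\pmb{P}}_*+\norm{\pmb{P}\Z\pmb{P}}_*$.
Each of the last three matrices has rank at most $r$ and Frobenius norm at most $\norm{\Z}_F$.
\end{proof}

Next we consider the measurements of a single matrix. The moment comparison is the usual one for quadratic samples \cite{chen}. That a constant diagonal makes the case $\mu=1$ harmless was observed in \cite{huang}.

\begin{proposition}\label{point}
There are $\alpha,\beta,\gamma>0$, depending only on $K$, such that each fixed Toeplitz matrix $\Z$ satisfies
\begin{equation}\label{two}
\alpha\tn{\Z}\le\Phi(\Z)\le\beta\tn{\Z}
\end{equation}
with probability at least $1-2e^{-\gamma m}$.
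\end{proposition}

\begin{proof}
Assume $\tn{\Z}=1$, and write $\pp_1=(\xi_1,\ldots,\xi_n)^{\T}$. The summands in
\begin{equation*}
q:=\pp_1^{\T}\Z\pp_1=\Tr\Z+\sum_iZ_{ii}(\xi_i^2-1)+2\sum_{i<j}Z_{ij}\xi_i\xi_j
\end{equation*}
are orthogonal in $L_2$. Since the diagonal of $\Z$ is constant, $\sum_iZ_{ii}^2\le(\Tr\Z)^2$, and therefore
\begin{equation*}
\E q^2\ge(\Tr\Z)^2+2\sum_{i\ne j}Z_{ij}^2\ge\frac12\tn{\Z}^2=\frac12.
\end{equation*}
As $|\Tr\Z|\le1$ and $\norm{\Z}_{op}\le\norm{\Z}_F\le1$, Lemma \ref{hanson} gives $\norm{q}_{\psi_1}\le B$ for some $B=B(K)$. In particular, $\E|q|\le B$ and $\E q^4\le24B^4$. By H\"older's inequality,
\begin{equation*}
\E|q|\ge\frac{(\E q^2)^{3/2}}{(\E q^4)^{1/2}}\ge\frac1{14B^2}=:2\alpha.
\end{equation*}
Apply Lemma \ref{bernstein} to $X_k=|\pp_k^{\T}\Z\pp_k|$ with $t=\alpha$, and take $\beta=B+\alpha$.
\end{proof}

\subsection{Cosine Matrices}

Let $\mH:=\{\pm\HH_t:t=0,\ldots,2n-1\}$, where $\HH_t$ is the Toeplitz matrix with entries
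\begin{equation*}
(\HH_t)_{jk}:=\frac{\cos((j-k)\theta_t)}{n-|j-k|},\qquad\theta_t:=\frac{\pi t}{n}.
\end{equation*}

\begin{proposition}\label{atoms}
Every Toeplitz matrix $\Z$ with $\norm{\Z}_*=1$ lies in the convex hull of $\mH$, and $\tn{\HH}\le R:=\sqrt{7\log n}$ for all $\HH\in\mH$.
\end{proposition}

\begin{proof}
For a unit vector $\vv\in\R^n$, put $a_t=\frac1{2n}\big|\sum_jv_je^{\mathrm{i}j\theta_t}\big|^2\ge0$. Orthogonality of the characters of $\mathbb{Z}/2n\mathbb{Z}$ gives
\begin{equation*}
\sum_{t=0}^{2n-1}a_t\cos(\ell\theta_t)=\sum_{j-k=\ell}v_jv_k,\qquad|\ell|<n.
\end{equation*}
This says that $\mT(\vv\vv^{\T})=\sum_ta_t\HH_t$ and, for $\ell=0$, that $\sum_ta_t=1$. Thus $\pm\mT(\vv\vv^{\T})$ lie in the convex hull of $\mH$. So does $\Z$, because its spectral decomposition gives $\Z=\mT(\Z)=\sum_i\lambda_i\mT(\vv_i\vv_i^{\T})$ with $\sum_i|\lambda_i|=1$. Finally, $\Tr\HH_t=1$, so
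\begin{equation*}
\tn{\HH_t}^2\le1+\sum_{|\ell|<n}\frac1{n-|\ell|}\le3+2\log n\le7\log n.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

\textbf{Step 1: Union Bound.}
Let $s:=\lceil72(\beta/\alpha)^2rR^2\rceil$, and let $\mN$ be the set of all averages of $s$ elements of $\mH$, with repetitions allowed. By Proposition \ref{point}, the bounds \eqref{two} hold for all matrices in $\mN\cup(\mN-\mN)$ outside an event of probability at most $4|\mN|^2e^{-\gamma m}$. This is less than $e^{-\gamma m/2}$ if
\begin{equation}\label{count}
\gamma m>4\log(2|\mN|).
\end{equation}
Since $\log|\mN|\le s\log(4n)$ and $R^2=7\log n$, condition \eqref{count} follows from $m\ge Lr\log^2n$ for a suitable $L=L(K)$. From now on, fix sensing vectors outside the exceptional event.

\medskip
\noindent\textbf{Step 2: Averaging.}
Let $\Z$ be any Toeplitz matrix with $\norm{\Z}_*=1$. By Proposition \ref{atoms}, it is the mean of a probability distribution on $\mH$. Let $\Y\in\mN$ be the average of $s$ independent samples from this distribution, and let $\Y'$ be an independent copy of $\Y$. With expectations taken over these samples only,
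\begin{equation*}
\E\Y=\E\Y'=\Z\qquad\text{and}\qquad\E\tn{\Y-\Y'}^2=2\,\E\tn{\Y-\Z}^2\le2R^2/s.
\end{equation*}
Consequently,
\begin{align*}
\alpha\tn{\Z}\le\alpha\,\E\tn{\Y}&\le\E\Phi(\Y)&&\text{by \eqref{two} on $\mN$}\\
&\le\Phi(\Z)+\E\Phi(\Y-\Z)&&\text{by the triangle inequality}\\
&\le\Phi(\Z)+\E\Phi(\Y-\Y')&&\text{by Jensen's inequality in $\Y'$}\\
&\le\Phi(\Z)+\beta R\sqrt{2/s}&&\text{by \eqref{two} on $\mN-\mN$}.
\end{align*}
By homogeneity and the choice of $s$, every Toeplitz matrix $\Z$ therefore satisfies
\begin{equation}\label{key}
\alpha\norm{\Z}_F\le\Phi(\Z)+\frac{\alpha}{6\sqrt r}\norm{\Z}_*.
\end{equation}

\medskip
\noindent\textbf{Step 3: Error Bound.}
Take $\Z=\widehat{\X}-\X_0$. Since $\X_0$ is feasible for \eqref{model}, we have $\norm{\mA(\Z)}_{\ell_p}\le2\eta$ and $\norm{\X_0+\Z}_*\le\norm{\X_0}_*$. By Proposition \ref{cone}, the last term of \eqref{key} is at most $\frac\alpha2\norm{\Z}_F$. H\"older's inequality now gives
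\begin{equation*}
\frac\alpha2\norm{\Z}_F\le\Phi(\Z)\le m^{-1/p}\norm{\mA(\Z)}_{\ell_p}\le\frac{2\eta}{m^{1/p}}.
\end{equation*}
This proves the theorem with $C=4/\alpha$ and $c=\gamma/2$.\qed

\subsection{Removing a Logarithm}\label{sec:log}

This subsection is not needed for Theorem \ref{thm}. One of the two logarithms above comes from $R^2$, and it disappears if diagonals of different lengths are treated separately.

\begin{theorem}\label{sharp}
For $1\le r\le n$, Theorem \ref{thm} remains true with the hypothesis $m\ge Lr\log(en/r)$ in place of $m\ge Lr\log^2n$.
\end{theorem}

We only have to replace Proposition \ref{atoms}. The dyadic decomposition below is modeled on Peller's description of trace class Hankel operators \cite{peller} and its Toeplitz counterpart due to Rochberg \cite{rochberg}.

\begin{proposition}\label{dyadic}
There is a set $\mH'$ of at most $16n$ Toeplitz matrices, each with $\tn{\HH}\le24$, whose convex hull contains every Toeplitz matrix $\Z$ with $\norm{\Z}_*=1$.
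\end{proposition}

\begin{proof}
Reversing the order of the columns of $\Z$ gives a symmetric matrix $\pmb{M}=(h_{i+j})_{i,j=1}^n$ with $\norm{\pmb{M}}_*=1$. For $2\le k\le n$, let $\pmb{E}_k$ have ones at the $2(k-1)$ positions with $|i-j|=n+1-k$, and zeros elsewhere. Then $\Z=(\Tr\Z)\pmb{I}/n+\sum_{k=2}^nh_k\pmb{E}_k$.

For $d=1,2,4,\ldots$ with $3d-1\le n$, define the integer intervals
\begin{equation*}
J_d:=[3d-1,6d-2]\cap[2,n],\qquad I_d:=[d,4d-1]\cap[1,n].
\end{equation*}
The $J_d$ partition $\{2,\ldots,n\}$, and no index belongs to more than two of the $I_d$. Each $k\in J_d$ has $w_k=\min\{k-2d+1,\,8d-1-k\}\ge d$ representations $k=i+j$ with $(i,j)\in I_d\times I_d$.

Let $\omega_d=e^{2\pi\mathrm{i}/(6d)}$. For $0\le t<6d$, let $\pmb{u}_{d,t}\in\mathbb{C}^n$ have entries $\omega_d^{-jt}/\sqrt{6d}$ for $j\in I_d$ and zeros elsewhere, and set
\begin{equation*}
c_{d,t}:=\pmb{u}_{d,t}^{\T}\pmb{M}\pmb{u}_{d,t},\qquad
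\pmb{G}_{d,t}:=\sum_{k\in J_d}\frac{\omega_d^{kt}}{w_k}\pmb{E}_k.
\end{equation*}
Parseval's identity gives $\sum_{d,t}|\pmb{u}_{d,t}^{\T}\vv|^2\le2$ for each unit vector $\vv\in\R^n$. Hence $\sum_{d,t}|c_{d,t}|\le2$, by the spectral decomposition of $\pmb{M}$. For $i,j\in I_d$ and $k\in J_d$ we have $|i+j-k|<6d$, so $\sum_tc_{d,t}\omega_d^{kt}=w_kh_k$. Therefore
\begin{equation*}
\Z=(\Tr\Z)\,\pmb{I}/n+\sum_{d,t}c_{d,t}\pmb{G}_{d,t}.
\end{equation*}
Taking real parts expresses $\Z$ through $\pmb{I}/n$, $\operatorname{Re}\pmb{G}_{d,t}$ and $\operatorname{Im}\pmb{G}_{d,t}$, with real coefficients whose absolute values sum to at most $1+2\sqrt2<4$. Let $\mH'$ consist of these matrices multiplied by $\pm4$. It has at most $2+24\sum_dd\le16n$ elements. The norm bound holds because $\tn{\pmb{I}/n}^2\le2$, $\Tr\pmb{G}_{d,t}=0$ and $\norm{\pmb{G}_{d,t}}_F^2\le3d\cdot12d/d^2=36$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
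Repeat Section \ref{sec:proof} with $\mH'$ and $R=24$. Now $r\le s\le C_1r$ for some $C_1=C_1(K)$. An average does not depend on the order of its terms, so
\begin{equation*}
|\mN|\le\binom{16n+s}{s}\le\Big(\frac{17en}{r}\Big)^s.
\end{equation*}
Thus \eqref{count} follows from $m\ge Lr\log(en/r)$ for a suitable $L=L(K)$, and Steps 2 and 3 are unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cai}
J.-F. Cai, X. Qu, W. Xu, and G.-B. Ye.
Robust recovery of complex exponential signals from random Gaussian projections via low rank Hankel matrix reconstruction.
\emph{Applied and Computational Harmonic Analysis}, 41(2):470--490, 2016.

\bibitem{chen}
Y. Chen, Y. Chi, and A. J. Goldsmith.
Exact and stable covariance estimation from quadratic sampling via convex programming.
\emph{IEEE Transactions on Information Theory}, 61(7):4034--4059, 2015.

\bibitem{huang}
G. Huang and S. Li.
Low-rank Toeplitz matrix restoration: Descent cone analysis and structured random matrix.
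arXiv:2407.03175, 2024.

\bibitem{km}
V. Koltchinskii and S. Mendelson.
Bounding the smallest singular value of a random matrix without concentration.
\emph{International Mathematics Research Notices}, 2015(23):12991--13008, 2015.

\bibitem{kueng}
R. Kueng, H. Rauhut, and U. Terstiege.
Low rank matrix recovery from rank one measurements.
\emph{Applied and Computational Harmonic Analysis}, 42(1):88--116, 2017.

\bibitem{lm}
G. Lecu\'e and S. Mendelson.
Sparse recovery under weak moment assumptions.
\emph{Journal of the European Mathematical Society}, 19(3):881--904, 2017.

\bibitem{oliveira}
R. I. Oliveira.
The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties.
arXiv:1312.2903, 2013.

\bibitem{peller}
V. V. Peller.
\emph{Hankel Operators and Their Applications}.
Springer, 2003.

\bibitem{pisier}
G. Pisier.
Remarques sur un r\'esultat non publi\'e de B. Maurey.
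\emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, expos\'e 5, 1980--1981.

\bibitem{rochberg}
R. Rochberg.
Toeplitz and Hankel operators on the Paley--Wiener space.
\emph{Integral Equations and Operator Theory}, 10:187--235, 1987.

\bibitem{rz}
M. Rudelson and S. Zhou.
Reconstruction from anisotropic random measurements.
\emph{IEEE Transactions on Information Theory}, 59(6):3434--3447, 2013.

\bibitem{tropp}
J. A. Tropp.
Convex recovery of a structured signal from independent random linear measurements.
In \emph{Sampling Theory, a Renaissance}, pages 67--101. Birkh\"auser, 2015.

\bibitem{vershynin}
R. Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, first edition, 2018.

\bibitem{wu}
X. Wu, J.-F. Cai, Z. Xu, and Z. Yang.
Lifted restricted isometry property and fast algorithm for spectral compressed sensing with near-rank-optimal sample complexity.
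arXiv:2610.18032, 2026.

\end{thebibliography}

\end{document}
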